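\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathcal C}
\newcommand{\TT}{\mathcal T}
\newcommand{\DD}{\mathcal D}
\newcommand{\JJ}{\mathcal J}
\newcommand{\LL}{\mathcal L}
\newcommand{\fP}{\mathfrak P}
\newcommand{\mZ}{\mathbb Z}
\newcommand{\mC}{\mathbb C}
\newcommand{\E}{\mathbf E\,}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\ph}{\varphi}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}

\begin{document}
\title{A short proof of the averaging theorems and the Fourier-type law for a weakly stochastically perturbed system of oscillators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a lattice of harmonic oscillators with a nearest-neighbour interaction of size $\eps\la$, each coupled with strength $\eps$ to its own Langevin thermostat. Dymov proved that as $\eps\to0$ the solutions and the stationary measure converge to those of an effective equation, and that for small $\la$ the limiting energy flow is proportional to the temperature gradient, uniformly in the number of oscillators. We give a short, self-contained proof. It rests on the observation that at multiples of the period of the oscillators the rotated noise has exactly the law of the limiting noise. The proof also gives a power rate of convergence on finite time intervals and removes an additional assumption for small $\la$.
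\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Motivation and set up}

Many rigorous results on heat conduction in crystals concern Hamiltonian systems to which a noise of order one is added; see \cite{BLR} for the problem and \cite{BLL,BO} for examples. In \cite{Dym} Dymov studied a model in which the noise vanishes together with the interaction.

Let $\CC\subset\mZ^d$ be finite, and write $k\sim j$ for nearest neighbours in $\CC$. The oscillator at $j$ has the state $u_j=p_j+iq_j$, and its thermostat has the temperature $\TT_j$. In the slow time $\tau=\eps t$ the system reads
\begin{equation}\label{eq}
du_j=\big(i\eps^{-1}u_j+P_j(u)\big)d\tau+\sqrt{2\TT_j}\,d\beta_j,\qquad
P_j(u)=-p_j-\la\sum_{k\sim j}\partial_{q_j}V(q_j,q_k).
\end{equation}
Here $0<\eps,\la\le1$, and the $\beta_j$ are independent standard real Brownian motions. The assumptions are those of \cite{Dym} and are listed in Section~\ref{s:ass}.

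The main result of \cite{Dym} has three parts: averaging on finite time intervals, averaging of the stationary measure, and a Fourier-type law for the energy flow. These are Theorems 1.1, 1.3 and 1.6 there, with full versions 2.4, 2.8 and 3.4. We prove the three full versions. We do not treat the two complements that rely on an $\eps$-independent mixing rate (Theorems 1.4 and 1.8 there).

The results of \cite{Dym} are surveyed in \cite{DymS}. Averaging for general stochastic perturbations of linear systems is developed in \cite{HK,GKL}. Those works fix the dimension, so they do not give uniformity in $\CC$.

\subsection{Main results: the limiting dynamics}

For a function $f$ on $\mC^\CC$ put $f^{res}(u)=\frac1{2\pi}\int_0^{2\pi}f(e^{i\theta}u)\,d\theta$. Let $V_{kj}(u)=V(q_k,q_j)$ and $\nabla_j=\partial_{p_j}+i\partial_{q_j}$. The \emph{effective equation} is
\begin{equation}\label{eff}
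dv_j=\Big(-\frac{v_j}2+\la g_j(v)\Big)d\tau+\sqrt{\TT_j}\,dB_j,\qquad
g_j=i\nabla_j\sum_{k\sim j}V^{res}_{kj},
\end{equation}
where the real and imaginary parts of the $B_j$ are independent standard Brownian motions.

\begin{theo}\label{t1}
Let $u_0$ satisfy HI. The solutions $u^\eps$ of \eqref{eq} and $v$ of \eqref{eff} that start from $u_0$ can be realized on one probability space so that $a^\eps(\tau)=e^{-i\tau/\eps}u^\eps(\tau)$ satisfies
\begin{equation}\label{rate}
\E\max_{\tau\le T}|a^\eps_j(\tau)-v_j(\tau)|\le C(T)\,\eps^{\gamma(T)},\qquad\gamma(T)>0,
\end{equation}
for all $j\in\CC$ and $T\ge1$. Hence $\DD(a^\eps(\cdot))\rightharpoonup\DD(v(\cdot))$ on $C([0,T],\mC^\CC)$ as $\eps\to0$, uniformly in $\CC$. In particular, the actions $|u_j^\eps|^2/2$ converge in law to $|v_j|^2/2$ in the same sense.
\end{theo}

For small $\eps$, equation \eqref{eq} has a stationary measure $\mu^\eps$ (Lemma~\ref{l2}). It is known to be unique, but we do not use this.

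\begin{theo}\label{t2}
(i) Equation \eqref{eff} has a unique stationary measure $\mu$, and $\mu^\eps\rightharpoonup\mu$ as $\eps\to0$.

(ii) If H$\CC_\infty$ holds, the convergence is uniform in $\CC$.

(iii) There is $\la_0>0$ such that for $\la\le\la_0$ the convergence is uniform in $\CC$ without H$\CC_\infty$.
\end{theo}

In \cite{Dym} the conclusion of (iii) is obtained when the second derivatives of $V^{res}_{kj}$ are bounded. We do not need this condition.

The proof in \cite{Dym} identifies the limiting noise by tightness and a martingale characterization. It then uses the Skorokhod theorem, an averaging lemma and stopping times. We look instead at the times $2\pi\eps n$, $n=0,1,\dots$, where three things hold exactly:
\begin{itemize}
\item the rotated noise has the law of a complex Brownian motion sampled at these times;
\item the oscillating part of the drift, with its argument frozen, has integral zero;
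\item the processes $a^\eps$ and $u^\eps$ coincide.
\end{itemize}
The first two facts give Theorem~\ref{t1} by a pathwise estimate. The third transfers it to stationary measures, with no second averaging argument.

Several ingredients are borrowed. The rotating frame is used in \cite{KM,Dym}, and freezing the slow variable is the classical device of averaging \cite{Kha}. The iteration over growing boxes goes back to \cite{LLL}. The Lyapunov function of Lemma~\ref{l2} and the passage to a limit of sets $\CC_n$ in Section~\ref{s:stat} are Dymov's. Weighting a distance by a Lyapunov function, as in Lemma~\ref{l4}, is an idea from \cite{HMS}.

\subsection{Main results: the energy transport}

The energy flow from $k$ to a neighbour $j$, normalized by $\la$, is
$$\JJ_{kj}=p_k\,\partial_{q_k}V_{kj}-p_j\,\partial_{q_j}V_{kj}.$$
For $\la=0$, equation \eqref{eff} defines an Ornstein--Uhlenbeck process. We denote its semigroup by $\fP_s$ and its generator by $A$. Its stationary measure $\mu^0$ has density proportional to $\exp(-\sum_l|u_l|^2/2\TT_l)$.

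\begin{theo}\label{t3}
For $k\sim j$,
\begin{equation}\label{F}
\lim_{\eps\to0}\lan\mu^\eps,\JJ_{kj}\ran=\la\,\kappa(\TT_k,\TT_j)(\TT_k-\TT_j)+o(\la),
\end{equation}
where $o(\la)/\la\to0$ as $\la\to0$ uniformly in $\CC$. The limit in $\eps$ is uniform in $\CC$ if $\la\le\la_0$ or if H$\CC_\infty$ holds. With $J=\JJ^{res}_{kj}$ and $\eta=-\int_0^\infty\fP_sJ\,ds$, which solves $A\eta=J$, we have
\begin{equation}\label{kappa}
\begin{split}
\kappa(\TT_k,\TT_j)&=\frac1{2\TT_k\TT_j}\int_0^\infty\lan\mu^0,J\,\fP_sJ\ran\,ds\\
&=-\frac{\lan\mu^0,J\eta\ran}{2\TT_k\TT_j}
=\frac{\lan\mu^0,\TT_k|\nabla_k\eta|^2+\TT_j|\nabla_j\eta|^2\ran}{4\TT_k\TT_j}.
\end{split}
\end{equation}
The function $\kappa$ is symmetric, nonnegative and real analytic on $(0,\infty)^2$. It is strictly positive unless $V^{res}_{kj}$ is independent of the angles $\ph_l=\arg u_l$.
\end{theo}

In \cite{Dym} the density of $\mu$ is expanded in $\la$. This calls for regularity theory for invariant measures and for the Poisson equation, and gives $\kappa\in C^{r-1}$. We use the variation of constants formula and one Gaussian integration by parts, a standard computation of linear response.

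\begin{rem}
The expressions for $\kappa$ in Theorem 3.4 of the arXiv version of \cite{Dym} are twice those in \eqref{kappa}. The extra factor enters in the proof of Proposition 3.9 there, where the gradient of $|u_m|^2/2\TT_m$ is taken to be $2u_m/\TT_m$. The exactly solvable example of Section~\ref{s:ex} confirms the constant in \eqref{kappa}.
\end{rem}

\subsection{Assumptions and agreements}\label{s:ass}

The temperatures satisfy $0<\TT_j\le\TT_*$ for all $j\in\mZ^d$. Assumption HV is in force throughout, and the other two only where stated.

\smallskip
\textbf{HV.} \emph{The function $V$ is symmetric and $C^r$-smooth, $r\ge2$. It and its second derivatives are bounded in modulus by $C(1+x^2+y^2)$, and its first derivatives by $C(1+|x|+|y|)$. Its higher derivatives grow at most polynomially.}

\smallskip
\textbf{HI.} \emph{The initial condition is independent of the noise, and $\E e^{\alpha_0|u_{0j}|^2}\le C_0$ for all $j$, where $\alpha_0,C_0>0$ do not depend on $\CC$.}

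\smallskip
Equation \eqref{eff} also makes sense on an infinite set $\CC_\infty\subseteq\mZ^d$. A measure is called a \emph{regular stationary measure} for it if it is the law, at every time, of a weak solution such that $\sup_j\E\max_{\tau\le T}e^{\alpha|v_j(\tau)|^2}<\infty$ for some $\alpha>0$ and all $T$.

\smallskip
\textbf{H$\CC_\infty$.} \emph{On every infinite $\CC_\infty$, equation \eqref{eff} has a unique regular stationary measure.}

\smallskip
\textbf{Agreements.}

1) Positive constants $C,c,\alpha,\dots$ may depend on $d,V,\TT_*$, on the constants in HI and, in statements about $[0,T]$, on $T$. They never depend on $\CC$, $\eps$, $\la$ or the sites.

2) Weak convergence is \emph{uniform in $\CC$} if, for every finite $\Lambda$ and every bounded continuous function of the coordinates in $\Lambda$, the integrals converge uniformly over $\CC\supseteq\Lambda$. Our families of measures have tight projections to $\Lambda$, so it suffices to test bounded Lipschitz functions.

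3) $\DD$ denotes the law, $\|\cdot\|_m$ the norm in $L^m(\mathbf P)$, $[\cdot]$ the integer part, and $x\cdot y=\operatorname{Re}\sum x_l\bar y_l$. We use the $l_1$-norm on $\mZ^d$ and put
$$|x|_{j,n}=\max\{|x_k|:\ k\in\CC,\ |k-j|\le n\}.$$

\section{The limiting dynamics}

\subsection{The rotating frame}

The process $a^\eps=e^{-i\tau/\eps}u^\eps$ solves
\begin{equation}\label{a}
da_j=F_j(\tau/\eps,a)\,d\tau+\sqrt{\TT_j}\,dB^\eps_j,
\end{equation}
where
$$F_j(\theta,a)=e^{-i\theta}P_j(e^{i\theta}a),\qquad B_j^\eps(\tau)=\sqrt2\int_0^\tau e^{-is/\eps}d\beta_j(s).$$
We have $P_j=-\operatorname{Re}u_j+\la i\nabla_j\sum_{k\sim j}V_{kj}$, and $\nabla_j[f(e^{i\theta}u)]=e^{-i\theta}(\nabla_jf)(e^{i\theta}u)$ for real $f$. So the mean of $F_j(\theta,v)$ over $\theta\in[0,2\pi]$ is the drift $R_j(v)=-v_j/2+\la g_j(v)$ of \eqref{eff}.

By HV, each of the functions $G=F_j(\theta,\cdot),\ R_j,\ g_j$ satisfies
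\begin{equation}\label{lip}
|G(x)|\le C(1+|x|_{j,1}),\qquad
|G(x)-G(y)|\le C\big(1+|x|_{j,1}^2+|y|_{j,1}^2\big)|x-y|_{j,1}.
\end{equation}
The noise is additive, so our equations can be solved path by path. Their solutions are unique, global and continuous in the initial data.

\subsection{Estimates on solutions}

\begin{lem}\label{l1}
Let $x$ be $a^\eps$ or $v$, with an initial condition satisfying HI. For every $T$ there are $\alpha,C>0$ such that, for $j\in\CC$ and $s,s'\le T$,
$$\E\max_{\tau\le T}e^{\alpha|x_j(\tau)|^2}\le C,\qquad\|x_j(s)-x_j(s')\|_4\le C|s-s'|^{1/2}.$$
\end{lem}

\begin{proof}
By the exponential series, a bound $\E e^{\alpha\xi^2}\le C$ is equivalent, up to the values of the constants, to $\|\xi\|_m\le C\sqrt m$ for all $m\ge1$. Such a bound holds for $|u_{0j}|$. It also holds for the maxima of $|B_j|$ and $|B_j^\eps|$ on $[0,T]$, since their real and imaginary parts are Brownian motions run with deterministic clocks of speed at most $2$.

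Put $M(\tau)=\max_j\big\|\max_{s\le\tau}|x_j(s)|\big\|_m$. This is finite, because $\CC$ is finite and the drift grows linearly. By \eqref{lip} and Minkowski's inequality,
$$M(\tau)\le C\sqrt m+C\int_0^\tau M(s)\,ds,$$
so $M(T)\le C\sqrt m$. This is the first estimate. The second follows from it and the equation.
\end{proof}

\begin{lem}\label{l2}
There are $\eps_0,\alpha_1,C>0$ such that for $\eps\le\eps_0$ equation \eqref{eq} has a stationary measure, and every stationary measure satisfies
\begin{equation}\label{stat}
\lan\mu^\eps,e^{\alpha_1|u_j|^2}\ran\le C,\qquad j\in\CC.
\end{equation}
\end{lem}

\begin{proof}
Let $L$ be the generator of \eqref{eq}, and let
$$\mathcal E_k=\frac{1+|u_k|^2}2+\frac\eps2p_kq_k+\frac{\eps\la}2\sum_{l\sim k}V_{kl}.$$
Then
$$L\mathcal E_k=\TT_k-\frac{|u_k|^2}2+\frac\la2\sum_{l\sim k}\JJ_{lk}+\frac\eps2q_kP_k.$$
For $0<\delta\le1$ put $\omega_k=e^{-\delta|k-j|}$, $U=\sum\omega_k\mathcal E_k$ and $N=\sum\omega_k(1+|u_k|^2)$. We have $\JJ_{lk}=-\JJ_{kl}$, and $|\omega_k-\omega_l|\le2\delta\omega_k$ for $l\sim k$. Hence HV gives
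$$|U-N/2|\le C\eps N,\qquad LU\le C(\delta)-(1/2-C\delta-C\eps)N,$$
where only $C(\delta)$ depends on $\delta$. Fix $\delta$ and $\eps_0$ so small that $N/4\le U\le N$ and $LU\le C-N/4$.

Since $\partial_{p_k}U=\omega_k(p_k+\eps q_k/2)$, we have $\sum\TT_k(\partial_{p_k}U)^2\le CN$. So for a small fixed $\alpha$,
$$Le^{\alpha U}\le\alpha e^{\alpha U}(C-U/8)\le C_1-e^{\alpha U}.$$
By It\^o's formula and Fatou's lemma, the solution starting at a point $u$ satisfies $\E e^{\alpha U(u^\eps(\tau))}\le e^{-\tau}e^{\alpha U(u)}+C_1$. The Krylov--Bogolyubov argument now gives a stationary measure. For any stationary measure and any $b>0$,
$$\lan\mu^\eps,e^{\alpha U}\wedge b\ran\le\lan\mu^\eps,(e^{-\tau}e^{\alpha U}+C_1)\wedge b\ran.$$
Let $\tau\to\infty$, then $b\to\infty$, and use $|u_j|^2\le4U$.
\end{proof}

Once Theorem~\ref{t2}(i) is proved, Fatou's lemma shows that $\mu$ also satisfies \eqref{stat}. Theorems~\ref{t1} and~\ref{t2} are proved in Section~\ref{s:proofs}, independently of Section~\ref{s:en}.

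\section{The energy transport}\label{s:en}

\subsection{Proof of Theorem \ref{t3}}

Put $\partial_{\ph_l}=p_l\partial_{q_l}-q_l\partial_{p_l}=(iu_l)\cdot\nabla_l$. Then $\JJ_{mn}=(\partial_{\ph_m}-\partial_{\ph_n})V_{mn}$. The operators $\partial_{\ph_l}$ commute with resonant averaging, and $\partial_{\ph_m}+\partial_{\ph_n}$ annihilates $V_{mn}^{res}$. Therefore
\begin{equation}\label{J}
\JJ_{mn}^{res}=2\partial_{\ph_m}V^{res}_{mn}=-2\partial_{\ph_n}V^{res}_{mn}.
\end{equation}
In particular, $\JJ^{res}_{mn}$ has zero mean over $\ph_m$ and over $\ph_n$ separately, so $\lan\mu^0,J\ran=0$.

\smallskip
\emph{Step 1: the limit $\eps\to0$.}
Theorem~\ref{t2} and \eqref{stat} give $\lan\mu^\eps,\JJ_{kj}\ran\to\lan\mu,\JJ_{kj}\ran$, uniformly in $\CC$ in the two stated cases. The maps $v\mapsto e^{i\theta}v$ send weak solutions of \eqref{eff} to weak solutions, so they preserve the unique stationary measure $\mu$. Thus the limit equals $\lan\mu,J\ran$.

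\smallskip
\emph{Step 2: expansion in $\la$.}
Let $v(\tau)$, $\tau\in\mathbb R$, be a stationary solution of \eqref{eff}. Variation of constants gives $v=z+\la y$, where
$$z_l(\tau)=\sqrt{\TT_l}\int_{-\infty}^\tau e^{-(\tau-s)/2}dB_l(s),\qquad
y_l(\tau)=\int_0^\infty e^{-s/2}g_l(v(\tau-s))\,ds.$$
The process $z$ is the stationary Ornstein--Uhlenbeck process. By \eqref{lip} and \eqref{stat}, each moment of $z_l(\tau)$ and $y_l(\tau)$ is bounded uniformly in $l,\tau,\la,\CC$. Since $\E J(z(0))=0$,
$$\frac{\lan\mu,J\ran}\la=\int_0^1\!\!\int_0^\infty e^{-s/2}\,\E\Big[\nabla J\big(z(0)+\theta\la y(0)\big)\cdot g\big(z(-s)+\la y(-s)\big)\Big]ds\,d\theta.$$
Here $\nabla J$ is a fixed continuous function of $(u_k,u_j)$ with polynomial growth. Only $g_k$ and $g_j$ occur, and they satisfy \eqref{lip}. So deleting the two terms containing $y$ changes the expectation by $o(1)$ as $\la\to0$, uniformly in $s,\theta,\CC$.

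Mehler's formula
\begin{equation}\label{mehler}
\fP_sJ(x)=\int J\big(e^{-s/2}x+\sqrt{1-e^{-s}}\,x'\big)\,\mu^0(dx')
\end{equation}
gives $\nabla\fP_sJ=e^{-s/2}\fP_s\nabla J$. Conditioning on $z(-s)$, we obtain
\begin{equation}\label{resp}
\lan\mu,J\ran=\la\int_0^\infty\lan\mu^0,g\cdot\nabla\fP_sJ\ran\,ds+o(\la).
\end{equation}

\emph{Step 3: integration by parts.}
The field $g$ is the sum, over the bonds $\{m,n\}$, of the fields $i\nabla V_{mn}^{res}$. These are Hamiltonian, hence divergence free. Also $(i\nabla_lV^{res}_{mn})\cdot u_l=-\partial_{\ph_l}V^{res}_{mn}$. So for $f=\fP_sJ$, integration by parts and \eqref{J} give
$$\lan\mu^0,i\nabla V_{mn}^{res}\cdot\nabla f\ran
=-\Big\lan\mu^0,f\sum_{l=m,n}\frac{\partial_{\ph_l}V^{res}_{mn}}{\TT_l}\Big\ran
=\frac{\TT_m-\TT_n}{2\TT_m\TT_n}\lan\mu^0,f\JJ^{res}_{mn}\ran.$$
The function $f$ depends only on $u_k,u_j$. If $\{m,n\}\ne\{k,j\}$, then one end of the bond lies outside $\{k,j\}$, and integration over its angle gives zero. Only the bond $\{k,j\}$ remains, and \eqref{resp} becomes \eqref{F} with the first expression in \eqref{kappa}.

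\smallskip
\emph{Step 4: properties of $\kappa$.}
The operator $-A$ is self-adjoint in $L^2(\mu^0)$, with spectral gap $1/2$ and quadratic form $\frac12\lan\mu^0,\sum\TT_l|\nabla_lf|^2\ran$ (see \cite{BGL}). Hence the integral defining $\eta$ converges, $A\eta=J$, and the other two expressions in \eqref{kappa} follow. Moreover $\lan\mu^0,J\fP_sJ\ran=\|\fP_{s/2}J\|^2_{L^2(\mu^0)}$. So $\kappa\ge0$, with equality only if $J\equiv0$. By \eqref{J}, this means that $V_{kj}^{res}$ is independent of the angles.

Finally, put $t=e^{-s/2}$ in \eqref{mehler} and use $\lan\mu^0,J\ran=0$. We get
$$\TT_k\TT_j\,\kappa=\iint Q\,d\mu^0d\mu^0,\qquad
Q(x,x')=J(x)\int_0^1\big[J(tx+\sqrt{1-t^2}\,x')-J(x')\big]\frac{dt}t.$$
The kernel $Q$ involves only the sites $k,j$ and does not depend on the temperatures. It grows at most polynomially, because $\nabla J$ does. Its Gaussian integral is therefore real analytic in $(\TT_k,\TT_j)$. Exchanging the two sites changes the sign of $J$ and preserves $Q$, so $\kappa$ is symmetric.\qed

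\subsection{Example}\label{s:ex}

Let $\CC=\{1,2\}$ and $V(x,y)=(x-y)^2$. Then $g_1=-g_2=i(v_1-v_2)$ and $J=\JJ_{12}^{res}=2\operatorname{Im}v_1\bar v_2$. In the stationary regime put $S=\E v_1\bar v_2$ and $D=\E(|v_1|^2-|v_2|^2)$. It\^o's formula gives $S=i\la D$ and $D=2(\TT_1-\TT_2)-4\la\operatorname{Im}S$. Hence
$$\lan\mu,J\ran=\frac{4\la(\TT_1-\TT_2)}{1+4\la^2},$$
so $\kappa=4$. This agrees with \eqref{kappa}, since $\fP_sJ=e^{-s}J$ and $\lan\mu^0,J^2\ran=8\TT_1\TT_2$.

\section{Proofs of the averaging theorems}\label{s:proofs}

Throughout this section $h=2\pi\eps$.

\subsection{Proof of Theorem \ref{t1}}

\emph{Step 1: coupling of the noises.}
Over each interval $[nh,(n+1)h]$, the functions $2\cos^2(s/\eps)$ and $2\sin^2(s/\eps)$ have integral $h$, and $\sin(s/\eps)\cos(s/\eps)$ has integral $0$. So the increments of the $B_k^\eps$ over these intervals are independent Gaussian vectors with covariance $h\cdot\mathrm{Id}$, exactly as for standard complex Brownian motions.

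Join the points $B_k^\eps(nh)$, $n\ge0$, by independent Brownian bridges. The resulting processes $B_k$ are independent standard complex Brownian motions. They are independent of $u_0$, and $B_k(nh)=B_k^\eps(nh)$. Doob's inequality, applied to each of the two processes on each interval, gives
\begin{equation}\label{noise}
\E\max_{\tau\le T}|B_k^\eps-B_k|^4\le(T/h+1)\,Ch^2\le C\eps.
\end{equation}
Let $v$ solve \eqref{eff} with this $B$ and with $v(0)=u_0$.

\smallskip
\emph{Step 2: the error term.}
By \eqref{a}, the difference $w=a^\eps-v$ satisfies
\begin{equation}\label{w}
w_k(\tau)=\rho_k(\tau)+\int_0^\tau\big[F_k(s/\eps,a^\eps(s))-F_k(s/\eps,v(s))\big]ds,
\end{equation}
where
$$\rho_k(\tau)=\sqrt{\TT_k}\,(B_k^\eps-B_k)(\tau)+\int_0^\tau\big[F_k(s/\eps,v(s))-R_k(v(s))\big]ds.$$
In the last integral replace $v(s)$ by $v(h[s/h])$. By \eqref{lip}, Lemma~\ref{l1} and the Cauchy--Schwarz inequality, the maximum over $\tau\le T$ of the resulting change has expectation at most $C\sqrt h$. After the replacement every complete period contributes zero, and the incomplete one at most $Ch(1+\max_{s\le T}|v(s)|_{k,1})$. Together with \eqref{noise}, this gives
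\begin{equation}\label{rho}
\E\max_{\tau\le T}|\rho_k|\le C\eps^{1/4}.
\end{equation}

\emph{Step 3: iteration.}
Fix $j$ and $n\ge1$. With $C\ge1$ from \eqref{lip}, put
$$\bar\rho=\max_{\tau\le T}|\rho|_{j,n},\qquad K=C\max_{\tau\le T}\big(1+|a^\eps|_{j,n}^2+|v|_{j,n}^2\big).$$
Then $|w|_{j,n}\le K$, and for $0\le l<n$ equation \eqref{w} gives
$$|w(\tau)|_{j,l}\le\bar\rho+K\int_0^\tau|w(s)|_{j,l+1}\,ds.$$
Iterating $n$ times, we obtain
$$\max_{\tau\le T}|w_j|\le\bar\rho\,e^{KT}+K\frac{(KT)^n}{n!}.$$
On the event $\{KT\le n/4\}$ the right-hand side is at most $\bar\rho\,e^{n/4}+n(e/4)^n$.

At most $Cn^d$ sites lie within distance $n$ of $j$. So $\E\bar\rho\le Cn^d\eps^{1/4}$ by \eqref{rho}, and $\mathbf P(KT>n/4)\le Cn^de^{-cn}$ by Lemma~\ref{l1}. On this last event we use the Cauchy--Schwarz inequality and Lemma~\ref{l1}. Altogether,
$$\E\max_{\tau\le T}|w_j|\le Cn^d\big(\eps^{1/4}e^{n/4}+e^{-cn}\big).$$
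The choice $n=1+[\frac12\ln\eps^{-1}]$ proves \eqref{rate}.

By Lemma~\ref{l1} and Kolmogorov's criterion, the laws of any fixed finite set of coordinates of $a^\eps$ and $v$ form a tight family as $\eps$ and $\CC$ vary. So \eqref{rate} implies the weak convergence, uniformly in $\CC$. The claim about the actions follows from $|a_j^\eps|=|u_j^\eps|$.\qed

\subsection{Proof of Theorem \ref{t2}(i),(ii)}\label{s:stat}

By \eqref{stat}, Theorem~\ref{t1} applies to a stationary solution $u^\eps$, with constants independent of $\eps$. Let $v^\eps$ be the solution of \eqref{eff} coupled to it. At the time $h[\tau/h]$ the process $a^\eps$ equals $u^\eps$, so it has the law $\mu^\eps$. Let $f$ be a bounded Lipschitz function of finitely many coordinates. Then \eqref{rate} and the increment bound of Lemma~\ref{l1} give, for each $\tau$,
\begin{equation}\label{almost}
\E f(v^\eps(\tau))-\lan\mu^\eps,f\ran\to0\quad\text{as }\eps\to0,\text{ uniformly in }\CC.
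\end{equation}

We now indicate the set $\CC$ by a subscript, and extend configurations by zero to $\mZ^d$. Write $\CC_n\to\CC_\infty$ if the indicator functions converge pointwise. Every sequence of sets has a convergent subsequence.

\begin{lem}\label{l3}
Let $\eps_n\to0$ and $\CC_n\to\CC_\infty$, where $\CC_\infty$ may be finite or infinite. Then the measures $\mu^{\eps_n}_{\CC_n}$ are tight on $\mC^{\mZ^d}$, and each limit point is a regular stationary measure of \eqref{eff} on $\CC_\infty$.
\end{lem}

\begin{proof}
Tightness follows from \eqref{stat}. Suppose $\mu^{\eps_n}_{\CC_n}\rightharpoonup\nu$ along a subsequence. By Lemma~\ref{l1}, along a further subsequence the processes $v^{\eps_n}$ converge in law in $C([0,\infty),\mC)^{\mZ^d}$ to a process $v$. By \eqref{almost}, $\DD(v(\tau))=\nu$ for every $\tau$.

For $j\in\CC_\infty$ and large $n$, the drifts $R_j$ for $\CC_n$ and for $\CC_\infty$ coincide. Consider the continuous functionals of a path $x$
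$$\TT_j^{-1/2}\Big(x_j(\tau)-x_j(0)-\int_0^\tau R_j(x(s))\,ds\Big).$$
For $x=v^{\eps_n}$ and large $n$, any finitely many of them are independent standard complex Brownian motions. Their increments after any given time are independent of the path up to that time. Both properties pass to weak limits, so $v$ is a weak solution on $\CC_\infty$.

Finally, $|a_j^{\eps_n}|=|u_j^{\eps_n}|$ is a stationary process. So Lemma~\ref{l1} with $T=1$ gives $\E\max_{[s,s+1]}e^{\alpha|a_j^{\eps_n}|^2}\le C$ for all $s$. By \eqref{rate}, $a^{\eps_n}$ also converges in law to $v$. Fatou's lemma gives the same bound for $v$, so $\nu$ is regular.
\end{proof}

On a finite set, the noise in \eqref{eff} is nondegenerate and the drift grows linearly. By Girsanov's theorem \cite[Sections 3.5 and 5.3]{KS}, all transition probabilities are equivalent to Lebesgue measure, and hence so are all stationary measures. Distinct ergodic measures are mutually singular, so there is at most one stationary measure. Lemma~\ref{l3} with $\CC_n\equiv\CC$ now proves (i).

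Suppose (ii) fails. Then there are a bounded continuous function $f$ of finitely many coordinates, $\eps_n\to0$ and $\CC_n\to\CC_\infty$ such that
$$|\lan\mu^{\eps_n}_{\CC_n}-\mu_{\CC_n},f\ran|\ge c>0.$$
By (i), we can choose $\eps_n'\to0$ with $\lan\mu^{\eps_n'}_{\CC_n}-\mu_{\CC_n},f\ran\to0$. The regular stationary measure on $\CC_\infty$ is unique, by H$\CC_\infty$ if the set is infinite and by (i) if it is finite. By Lemma~\ref{l3}, both $\mu^{\eps_n}_{\CC_n}$ and $\mu^{\eps_n'}_{\CC_n}$ converge to it. This is a contradiction.\qed

\subsection{Proof of Theorem \ref{t2}(iii)}

\begin{lem}\label{l4}
There is $\la_0>0$ with the following property. Let $\la\le\la_0$, and let $v,v'$ solve \eqref{eff} with the same $B$ and with initial laws satisfying \eqref{stat}. Then $\E|v_m(\tau)-v'_m(\tau)|^2\le Ce^{-\tau/2}$ for all $m\in\CC$ and $\tau\ge0$.
\end{lem}

\begin{proof}
Let $\LL$ be the generator of the pair $(v,v')$. Put $w=v-v'$ and $X_l=1+|v_l|^2+|v_l'|^2$. For $\sigma>0$ define
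$$\Phi_j=\sum_l2^{-|l-j|}e^{\sigma X_l},\qquad\Psi_j=\sum_l2^{-|l-j|}X_le^{\sigma X_l}.$$
The constants in the inequalities below do not depend on $\sigma$. By monotonicity,
\begin{equation}\label{mono}
X_ke^{\sigma X_l}\le X_ke^{\sigma X_k}+X_le^{\sigma X_l}.
\end{equation}
Hence for $|k-j|\le1$ we have $X_k\Phi_j\le C\Psi_j$, and also $\Psi_j\le2\Psi_k$. It\^o's formula and \eqref{lip} give
\begin{align*}
\LL e^{\sigma X_l}&\le\sigma e^{\sigma X_l}\Big(C-X_l+C\sigma X_l+C\la\sum_{|k-l|\le1}X_k\Big),\\
\LL|w_j|^2&\le-|w_j|^2+C\la\max_{|k-j|\le1}X_k\sum_{|k-j|\le1}|w_k|^2.
\end{align*}
Summing the first inequality and using \eqref{mono}, we get $\LL\Phi_j\le C\sigma\Phi_j-\sigma(1-C\sigma-C\la)\Psi_j$. The process $w$ has no martingale part, so
$$\LL\big(|w_j|^2\Phi_j\big)\le-(1-C\sigma)|w_j|^2\Phi_j-\sigma(1-C\sigma-C\la)|w_j|^2\Psi_j+C\la\sum_{|k-j|\le1}|w_k|^2\Psi_k.$$
Multiply by $2^{-|j-m|}$ and sum over $j$. Fix first $\sigma\le\alpha_1/4$ and then $\la_0$ small enough. The terms containing $\Psi$ then have a nonpositive sum, and $Z=\sum_j2^{-|j-m|}|w_j|^2\Phi_j$ satisfies $\LL Z\le-Z/2$.

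Thus $e^{\tau/2}Z(\tau)$ is a nonnegative local supermartingale. By \eqref{stat} and H\"older's inequality, $\E Z(0)\le C$. Since $|w_m|^2\le Z$, the lemma follows.
\end{proof}

Apply Lemma~\ref{l4} to $v^\eps$ and to a stationary solution of \eqref{eff} driven by the same $B$. For $f$ as in \eqref{almost}, we obtain
$$\limsup_{\eps\to0}\ \sup_\CC|\lan\mu^\eps-\mu,f\ran|\le C(f)\,e^{-\tau/4}.$$
Letting $\tau\to\infty$ proves (iii).\qed

\end{document}
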